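\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\theoremstyle{remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\curl}{\mathbf{curl}}
\DeclareMathOperator{\grad}{\mathbf{grad}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\def\RR{\mathbb{R}} \def\CC{\mathbb{C}} \def\NN{\mathbb{N}}
\def\LL{\mathbb{L}} \def\HH{\mathbb{H}}
\def\XX{\mathbb{X}} \def\YY{\mathbb{Y}}
\def\tX{\widetilde{\mathbb{X}}} \def\tY{\widetilde{\mathbb{Y}}}
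\def\E{\mathbf{E}} \def\Hm{\mathbf{H}} \def\F{\mathbf{F}} \def\n{\mathbf{n}}
\def\M{\mathcal{M}} \def\Lc{\mathcal{L}} \def\Nc{\mathcal{N}} \def\Cc{\mathcal{C}}
\def\ep{\boldsymbol{\epsilon}} \def\mub{\boldsymbol{\mu}}
\def\Om{\Omega} \def\Ga{\Gamma} \def\om{\omega} \def\la{\lambda}
\def\ii{\mathrm{i}} \def\ee{\mathrm{e}} \def\one{\mathbf{1}}
\def\<{\langle} \def\>{\rangle}

\begin{document}

\title{Sharp regularity thresholds for m-dissipativity of\\ Leontovich boundary conditions for Maxwell operators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For Maxwell operators in Lipschitz domains, we find how regular an impedance coefficient $z$ has to be in order that the Leontovich boundary condition determine the evolution of the field. Within a class of moduli of continuity $\om$ that includes all H\"older moduli of order above $1/2$, all coefficients $z\in C^\om$ with $\re z\ge0$ give essentially m-dissipative operators if and only if $\int_0 dr/\om(r)=\infty$. For nonnegative or sectorial coefficients, the necessary and sufficient condition is the weaker one $\int_0 dr/\sqrt{r\om(r)}=\infty$. Both criteria hold in every Lipschitz domain and for all bounded, uniformly positive material tensors. Beyond these thresholds, a passive wall admits nonzero finite-energy solutions with zero initial data. In particular, the Friedrichs- and Krein-type extensions introduced by Eller and Karabash can differ for an almost everywhere positive coefficient that is H\"older continuous of every order below $1$. Randomization removes the obstruction for nonnegative coefficients: the positive part and the excursion set of any continuous nondegenerate Gaussian field almost surely define m-dissipative boundary conditions.
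\end{abstract}

\noindent MSC-classes: 35Q61, 47B44, 35F45, 35L50, 78A25, 60G60

\tableofcontents

\section{Introduction}

In a cavity $\Om\subset\RR^3$ filled with a medium of permittivity $\ep(x)$ and permeability $\mub(x)$, the electric and magnetic fields satisfy
\begin{equation}\label{e:Max}
\ep\,\partial_t\E=\nabla\times\Hm,\qquad \mub\,\partial_t\Hm=-\nabla\times\E .
\end{equation}
An imperfectly conducting wall $\Ga=\partial\Om$ is commonly described by the Leontovich condition
\begin{equation}\label{e:Leo}
\n\times\E=z(x)\,\pi_\top\Hm\quad\text{on }\Ga .
\end{equation}
Here $\n$ is the outer unit normal, $\pi_\top\Hm$ is the tangential part of $\Hm$, and $z$ is the impedance coefficient. The wall is passive if $\re z\ge0$, resistive if $z\ge0$, and lossless if $\re z=0$. At the zeros of $z$ it is a perfect conductor.

The goal of this paper is to decide for which passive walls (\ref{e:Max})--(\ref{e:Leo}) determine the field from its initial values. In operator terms, the question is whether the closure of the dissipative operator $\Lc_z$ defined by (\ref{e:Leo}) is m-dissipative, and so generates a contraction semigroup.

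Two classical results are available. Lagnese and Leugering \cite{LL} proved m-dissipativity for bounded and uniformly positive $z$. Kapitonov \cite{Kap} allowed $z$ to vanish, but required $\Ga$ to be smooth and $z\in C^1$. Rauch's theory of symmetric systems \cite{Rau} admits Lipschitz boundary conditions on sufficiently smooth boundaries. Mixed conditions, where $z$ vanishes on a part of $\Ga$ and is uniformly positive on the rest, are considered in \cite{ACL,SP} under geometric assumptions on the partition. Schweizer and Wiedemann \cite{SW} obtained a Fredholm alternative for a variational form of the time-harmonic problem with measurable, possibly matrix-valued, coefficients. These are assumed uniformly coercive off their kernels, so they cannot tend to zero continuously.

Our starting point is the work of Eller and Karabash \cite{EK}. They described all m-dissipative boundary conditions in Lipschitz domains and reduced the essential m-dissipativity of $\Lc_z$ to a property of an operator on $\Ga$, noting that this property is hard to verify for degenerate $z$. With fractal and random walls in view, they assigned to each measurable $z\ge0$ two m-dissipative extensions of $\Lc_z$, the F- and K-extensions. Whether the two can differ was left undecided. Rough and random impedance coefficients were later studied for acoustic systems by Karabash \cite{Kar1,Kar2}.

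We show that there are two sharp thresholds of regularity. For general passive walls, the threshold is Osgood's condition. For walls whose impedance stays in a sector of opening less than $\pi$, it is a strictly weaker condition. Neither threshold depends on the domain or the medium. When the relevant condition fails, so does uniqueness, even among solutions that satisfy (\ref{e:Leo}) almost everywhere and have square integrable electric traces. We also show that the random resistive walls proposed in \cite{EK} are almost surely well posed whenever the underlying field is Gaussian, continuous, and nondegenerate.

It is known from scalar problems that a zero of a boundary coefficient can destroy selfadjointness or the Fredholm property, see \cite{BD,MR,NP} for Robin conditions and \cite{BC} for second order conditions. These works concern stationary equations and isolated degeneracies. The evolution problem behaves differently: by Theorem \ref{t:main}, a Lipschitz coefficient never causes nonuniqueness, whatever its zero set is.

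\medskip
\textbf{Notation and terminology.}
We follow the conventions of \cite{EK}. An operator $T$ is dissipative if $\im(Tf|f)\le0$, m-dissipative if $-\ii T$ generates a contraction semigroup, and essentially m-dissipative if its closure $\overline T$ is m-dissipative. Inner products are linear in the first argument. A linear relation is a linear subspace of a product of two spaces, and its elements are written $\{w,e\}$. Integrals over subsets of $\Ga$ are taken w.r.t.\ the surface measure. By $\one_A$ we denote the indicator of $A$, and by $c$, $C$ positive constants that may change from line to line.

\section{Main results and methods of the paper}

\subsection{Main results on Leontovich-type operators}

Throughout, $\Om$ is a bounded Lipschitz domain, and $\ep,\mub$ are bounded, measurable, uniformly positive, real symmetric matrix-functions. The space $\LL^2_{\ep,\mub}$ consists of pairs $\F=\{\E,\Hm\}$ of $L^2$-fields with the energy norm $\|\F\|^2=(\ep\E|\E)+(\mub\Hm|\Hm)$. The maximal Maxwell operator is
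\[
\M^*\{\E,\Hm\}=\{\ii\ep^{-1}\nabla\times\Hm,\,-\ii\mub^{-1}\nabla\times\E\},\qquad \dom\M^*=\HH(\curl,\Om)^2 .
\]
Let $\LL$ be the space of square integrable tangential fields on $\Ga$. We use the traces $\gamma_\top\E=-\n\times\E$ and $\pi_\top\Hm=-\n\times(\n\times\Hm)$, which for general fields in $\HH(\curl,\Om)$ are distributions. The \emph{Leontovich-type operator} $\Lc_z$ of \cite{EK} is the restriction of $\M^*$ defined by
\[
\pi_\top\Hm\in\LL,\qquad\gamma_\top\E\in\LL,\qquad z\,\pi_\top\Hm+\gamma_\top\E=0\ \text{ a.e.\ on }\Ga .
\]
The requirement $\pi_\top\Hm\in\LL$ is too strong on a perfect conductor, and $\Lc_z$ need not be closed \cite[Section 8]{EK}. So we also consider the operator in which this requirement is dropped at the zeros of $z$.

\begin{defn}\label{d:N}
A bounded measurable function $z:\Ga\to\CC$ is called \emph{tame} if $U_z:=\{z\ne0\}$ is open in $\Ga$ and $1/z$ is locally bounded on $U_z$. For tame $z$, the operator $\Nc_z$ is the restriction of $\M^*$ to the fields with the following properties:
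\begin{itemize}
\item[(N1)] $\gamma_\top\E\in\LL$ and $\gamma_\top\E=0$ a.e.\ on $\Ga\setminus U_z$;
\item[(N2)] $\pi_\top\Hm$ is locally square integrable on $U_z$ (see Section \ref{s:tr}), and $z\,\pi_\top\Hm+\gamma_\top\E=0$ a.e.\ on $U_z$.
\end{itemize}
\end{defn}

Continuous functions and indicators of open sets are tame, and $\Nc_z$ extends $\Lc_z$. By a \emph{solution} of (\ref{e:Max})--(\ref{e:Leo}) we mean a function $\F\in C^1([0,\infty);\LL^2_{\ep,\mub})$ with values in $\dom\Nc_z$ such that $\F'=-\ii\Nc_z\F$.

\begin{defn}\label{d:mod}
A \emph{modulus} is a continuous, concave, strictly increasing function $\om$ on $[0,\infty)$ such that $\om(0)=0$, $\om(1)=1$, and
\begin{equation}\label{e:half}
\om(r)\le Cr^{\alpha}\quad\text{for $r\le1$ and some }\alpha\in(1/2,1].
\end{equation}
The class $C^\om$ consists of the functions $h:\Ga\to\CC$ with $|h(x)-h(y)|\le C\om(|x-y|)$. We put
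\[
I_1(\om):=\int_0^1\frac{dr}{\om(r)},\qquad I_2(\om):=\int_0^1\frac{dr}{\sqrt{r\,\om(r)}} .
\]
\end{defn}

Since $\om(r)\ge r$ on $[0,1]$, Osgood's condition $I_1(\om)=\infty$ implies $I_2(\om)=\infty$. The main result of the paper is the following criterion.

\begin{thm}\label{t:main}
Fix arbitrary $\Om$, $\ep$, $\mub$ as above and a modulus $\om$. Let $\Cc\ne\{0\}$ be a closed cone in $\{\zeta\in\CC:\re\zeta\ge0\}$. Put $p=1$ if $\Cc$ contains the whole imaginary axis, and $p=2$ otherwise. Then the following statements are equivalent:
\begin{itemize}
\item[(i)] $I_p(\om)=\infty$.
\item[(ii)] $\Lc_z$ is essentially m-dissipative for every $z\in C^\om$ with values in $\Cc$.
\item[(iii)] $\Nc_z$ is m-dissipative for every such $z$.
\item[(iv)] For every such $z$, the only solution of (\ref{e:Max})--(\ref{e:Leo}) with $\F(0)=0$ is $\F=0$.
\end{itemize}
\end{thm}

\begin{ex}
Let $\om(r)\asymp r\log^q(1/r)$ as $r\to0$, where $q\ge0$. All passive walls of class $C^\om$ are well posed exactly when $q\le1$, and the same is true for lossless walls. All resistive walls of class $C^\om$ are well posed exactly when $q\le2$. So Kapitonov's assumption $z\in C^1$ can be weakened to log-Lipschitz continuity, on every Lipschitz boundary. It cannot be replaced by $z\in\bigcap_{\alpha<1}C^{0,\alpha}$, even for $z\ge0$ and an empty ball.
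\end{ex}

Theorem \ref{t:main} is a consequence of the next two theorems. The first of them allows discontinuous coefficients, and for $h=1$ it contains the theorem of Lagnese and Leugering.

\begin{thm}\label{t:suff}
Let $\re z\ge0$ and
\begin{equation}\label{e:kh}
z=\kappa h,\quad\text{where $h\in C^\om$, $\kappa$ is bounded and measurable, and }\inf\re\kappa>0 .
\end{equation}
Assume that one of the following conditions holds:
\begin{itemize}
\item[(a)] $I_1(\om)=\infty$;
\item[(b)] $I_2(\om)=\infty$, and the values of $z$ lie in a closed sector of opening less than $\pi$ with vertex $0$.
\end{itemize}
Then $\overline{\Lc_z}=\Nc_z$, this operator is m-dissipative, and Poynting's identity holds:
\begin{equation}\label{e:Poy}
-\im(\Nc_z\F|\F)=\int_{U_z}(\re z)\,|\pi_\top\Hm|^2,\qquad \F=\{\E,\Hm\}\in\dom\Nc_z .
\end{equation}
\end{thm}

This theorem is proved in Section \ref{s:flux}.

\begin{thm}\label{t:nec}
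(i) Let $I_2(\om)<\infty$. Then there exists $z_0\in C^\om$ with $z_0\ge0$ and $1/z_0\in L^1(\Ga)$ such that the F-extension and the K-extension of $\Lc_{z_0}$ differ. For every $\zeta\ne0$ with $\re\zeta\ge0$, there are two different m-dissipative operators between $\Lc_{\zeta z_0}$ and $\Nc_{\zeta z_0}$.

(ii) Let $I_1(\om)<\infty$. Then there exists a real $\beta\in C^\om$ with the following property. For all $t$ in a subset of $\RR$ of positive measure and $z=\ii(\beta-t)$, the symmetric operator $\Lc_z$ has equal nonzero deficiency indices, and all its selfadjoint extensions are restrictions of $\Nc_z$.
\end{thm}

This theorem is proved in Section \ref{s:non}, where the definition of the F- and K-extensions is recalled.

\begin{proof}[Proof of Theorem \ref{t:main}]
If $p=2$, the closed cone $\Cc$ lies in a sector of opening less than $\pi$. So Theorem \ref{t:suff} with $\kappa=1$ shows that (i) implies (ii) and (iii). Dissipativity gives (iii)$\Rightarrow$(iv).

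If (i) fails, Theorem \ref{t:nec} provides a $\Cc$-valued $z\in C^\om$ and two different m-dissipative operators between $\Lc_z$ and $\Nc_z$. Hence (ii) fails. The two semigroups differ on some vector of the dense set $\dom\Lc_z$, and the difference of the two orbits of this vector is a nonzero solution with zero initial data. So (iv), and therefore (iii), fail as well.
\end{proof}

Let us pass to the randomized conditions of \cite[Section 9]{EK}. We write $[s]_+=\max(s,0)$.

\begin{thm}\label{t:rand}
Let $f$ be a real Gaussian field on $\Ga$ with continuous sample paths and $\Var f(x)>0$ for all $x\in\Ga$. Then, almost surely, $\Nc_z$ is m-dissipative for $z=[f]_+$ and for $z=\one_{\{f>0\}}$. If the sample paths are H\"older continuous of some order $\alpha>1/2$, then almost surely $\Lc_{[f]_+}$ is essentially m-dissipative and its closure is $\Nc_{[f]_+}$.
\end{thm}

This theorem is proved in Section \ref{s:rand}. The case $z=\one_{\{f>0\}}$ is the mixed problem with a random, typically fractal, interface between the absorbing and the perfectly conducting parts of $\Ga$.

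\subsection{Energy flux through the zero set and other tools of the paper}

Away from the zeros of $z$, both traces are square integrable and the energy balance is the classical one. The question is therefore whether energy can cross the wall through the set $\{z=0\}$.

For Theorem \ref{t:suff}, we estimate the flux through the layer $\{|z|\lesssim\om(r)\}$ by splitting the magnetic trace at the frequency $1/r$. The splitting uses the bases in trace spaces constructed in \cite{EK}, and so needs no smoothness of $\Ga$. A nonzero flux forces the magnetic trace to have, roughly speaking, energy $r/\om(r)$ at each dyadic scale $r$. This leads to $I_1$. In the sectorial case the integral $\int|z||\pi_\top\Hm|^2$ is also finite, and a bound on the product of two summable sequences leads to $I_2$. The two conditions are related in the same way as Carleman's conditions for the Hamburger and Stieltjes moment problems \cite{Sim}. The difference inequality used in the sectorial case is of a kind familiar from Liouville theorems, cf.\ \cite{Stu}.

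In Theorem \ref{t:nec}\,(i), the zero set is a Cantor family of perfectly conducting wires, and the boundary condition does not decide whether they carry a current. This is a Lavrentiev-type gap, cf.\ Zhikov \cite{Zhi} and the fractal examples of \cite{BDS}. In Theorem \ref{t:nec}\,(ii), a surface wave runs to infinite wave numbers before it is radiated away. We obtain this from a Peano-type function $b$ for which $\ee^{-\ii sb}$ decays fast in $H^{-1/2}$, and from a version of Cook's method \cite{RS}. Decay of this kind is known as mixing by rough shear flows \cite{CCW,GG}.

The proof of Theorem \ref{t:rand} uses the almost everywhere differentiability of a monotone energy, in the spirit of Struwe's monotonicity trick \cite{Str}.

\section{Trace spaces and boundary relations}\label{s:tr}

We collect the facts that we need. They are taken from \cite[Sections 2--4 and 6--8]{EK}, where the trace theory of \cite{BCS,Mit} is used. The norm and the inner product of $\LL$ are denoted by $\|\cdot\|$ and $(\cdot|\cdot)$. From now on, $\grad$ and $\curl$ are the surface operators.

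Let $\{\phi_j\}$ be an orthonormal system of eigenfunctions of the Laplace--Beltrami operator on $\Ga$ corresponding to all its nonzero eigenvalues $-\la_j^2$, where $0<\la_j\to\infty$. The $H^{1/2}(\Ga)$-norm of $\sum c_j\phi_j$ is equivalent to $(\sum\la_j|c_j|^2)^{1/2}$. Every $w\in\LL$ has an orthogonal expansion
\begin{equation}\label{e:exp}
w=\sum_jw_j'\,\la_j^{-1}\grad\phi_j+w^0+\sum_jw_j''\,\la_j^{-1}\curl\phi_j ,
\end{equation}
where $w^0$ belongs to the finite-dimensional space of harmonic fields and $\|w\|^2=\sum|w_j'|^2+\|w^0\|^2+\sum|w_j''|^2$. The maps $\pi_\top$ and $\gamma_\top$ are bounded surjections of $\HH(\curl,\Om)$ onto $\XX:=\HH^{-1/2}(\mathrm{curl}_\Ga)$ and $\YY:=\HH^{-1/2}(\mathrm{div}_\Ga)$, respectively, with kernel $\HH_0(\curl,\Om)$. Up to equivalence of norms, $\XX$ and $\YY$ are the spaces of series (\ref{e:exp}) with
\begin{equation}\label{e:norms}
\begin{aligned}
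\|w\|_\XX^2&=\sum\la_j^{-1}|w_j'|^2+\|w^0\|^2+\sum\la_j|w_j''|^2,\\
\|w\|_\YY^2&=\sum\la_j|w_j'|^2+\|w^0\|^2+\sum\la_j^{-1}|w_j''|^2 .
\end{aligned}
\end{equation}
They are dual to each other w.r.t.\ a pairing $\<\cdot|\cdot\>$, which agrees with $(\cdot|\cdot)$ on the dense subspaces $\tX:=\XX\cap\LL$ and $\tY:=\YY\cap\LL$. The operator $\grad:H^{1/2}(\Ga)\to\XX$ is bounded. We denote by $B:\XX\to\YY$ the unitary operator defined by $\<Bu|w\>=(u|w)_\XX$.

Multiplication by a Lipschitz function $\chi$ on $\Ga$ preserves $\tX$ and $\tY$ and extends boundedly to $\XX$ and $\YY$, with $\<\chi e|w\>=\<e|\overline\chi w\>$. Indeed, a Lipschitz extension of $\chi$ is a multiplier of $\HH(\curl,\Om)$ and of $\HH_0(\curl,\Om)$. It commutes with the traces on $H^1$-fields and hence, by the density theorem of \cite{BBCD}, on all fields with traces in $\LL$.

We say that $w\in\XX$ is \emph{locally square integrable} on an open set $U\subseteq\Ga$ if $\chi w\in\LL$ for every Lipschitz $\chi$ with $\supp\chi\subset U$. The fields $\chi w$ then define an element of $L^2_{\mathrm{loc}}(U)$, which is also denoted by $w$, and
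\begin{equation}\label{e:loc}
\<e|w\>=\int_Ue\cdot\overline w\quad\text{if $e\in\tY$ vanishes outside a compact subset of $U$.}
\end{equation}

To $\F=\{\E,\Hm\}\in\dom\M^*$ we assign the pair $\{w,e\}=\{\pi_\top\Hm,-\gamma_\top\E\}\in\XX\oplus\YY$. Integration by parts takes the form
\begin{equation}\label{e:Green}
(\M^*\F_1|\F_2)-(\F_1|\M^*\F_2)=-\ii\bigl(\<e_1|w_2\>+\<w_1|e_2\>\bigr).
\end{equation}
For a linear relation $\Phi\subseteq\XX\oplus\YY$, let $\M[\Phi]$ be the restriction of $\M^*$ defined by $\{w,e\}\in\Phi$. The relation $\Phi$ is \emph{accretive} if $\re\<e|w\>\ge0$ on $\Phi$. Its adjoint is the closed relation
\[
\Phi^\#:=\bigl\{\{w,e\}\in\XX\oplus\YY:\ \<e|u\>=\<w|y\>\text{ for all }\{u,y\}\in\Phi\bigr\}.
\]
By \cite[Sections 6--8]{EK}, $\overline{\M[\Phi]}=\M[\overline\Phi]$, and $\M[\Phi]$ is m-dissipative exactly when $\Phi$ is maximal accretive. Identifying $\YY$ with $\XX$ by means of $B$, we can use the usual theory of relations in a Hilbert space \cite{BHS}. Thus, an accretive $\Phi$ is maximal if $\ran(\Phi+B)=\YY$, and $\overline\Phi$ is maximal if this range is dense. A vector $w$ annihilates the range exactly when $\{w,-Bw\}\in\Phi^\#$. Hence,
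\begin{equation}\label{e:crit}
\text{if $\Phi$ and $\Phi^\#$ are accretive, then $\overline\Phi$ is maximal accretive.}
\end{equation}

Finally, $\Lc_z=\M[\Phi_z]$ and $\Nc_z=\M[\Psi_z]$. Here
\[
\Phi_z:=\bigl\{\{u,zu\}:\ u\in\tX,\ zu\in\tY\bigr\},
\]
and $\Psi_z$ consists of all $\{w,e\}\in\XX\oplus\tY$ such that $e=0$ a.e.\ outside $U_z$, $w$ is locally square integrable on $U_z$, and $e=zw$ a.e.\ on $U_z$. Clearly,
\begin{equation}\label{e:incl}
\overline{\Phi_z}\subseteq\Phi_{\overline z}^\# .
\end{equation}

\section{Energy flux through the zero set of the impedance}\label{s:flux}

For a modulus $\om$ and $n\ge0$, define $r_n$ by $\om(r_n)=2^{-n}$ and put $a_n:=2^{-n}/r_n$. Concavity and (\ref{e:half}) give
\begin{equation}\label{e:an}
r_{n+1}\le r_n/2,\qquad 1\le a_n\le a_{n+1},\qquad a_n\le C2^{(1-\delta)n},\quad\text{where }\delta:=2-1/\alpha>0 .
\end{equation}
Splitting the integrals at the points $r_n$, one sees that
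\begin{equation}\label{e:Ip}
I_p(\om)=\infty\quad\text{if and only if}\quad\sum_na_n^{-1/p}=\infty,\qquad p=1,2 .
\end{equation}

\subsection{Splitting of the magnetic trace}

\begin{lem}\label{l:split}
For every $w\in\XX$ there exist numbers $v_n,\theta_n\ge0$, $n\ge0$, with
\[
\sum_nv_n^2\le C\|w\|_\XX^2,\qquad\theta_n\le C\|w\|_\XX,\qquad\theta_n\to0,
\]
that have the following property. Let $\sigma$ have Lipschitz constant at most $K/r_n$, and let $|\sigma|+r_n|\grad\sigma|\le K\chi$ a.e.\ for a measurable $\chi:\Ga\to[0,1]$. Then
\begin{equation}\label{e:split}
|\<\sigma e|w\>|\le CK\bigl(r_n^{-1/2}v_n\|\chi e\|+\theta_n\|e\|_\YY\bigr),\qquad e\in\tY .
\end{equation}
The constants $C$ depend only on $\Om$.
\end{lem}

\begin{proof}
In the notation of (\ref{e:exp}), put $\psi_n:=\sum_{\la_jr_n>1}w_j'\la_j^{-1}\phi_j\in H^{1/2}(\Ga)$ and $l_n:=w-\grad\psi_n\in\tX$. Let
\[
v_n^2:=r_n\|l_n\|^2+r_n^{-1}\|\psi_n\|_{L^2}^2,\qquad\theta_n:=\|\psi_n\|_{H^{1/2}}+v_n .
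\]
By (\ref{e:norms}),
\[
v_n^2\le\sum_j\la_j^{-1}|w_j'|^2\min\{\la_jr_n,(\la_jr_n)^{-1}\}+Cr_n\|w\|_\XX^2 .
\]
Since $r_{n+1}\le r_n/2$, the sum over $n$ of the minima is at most $4$ for each $j$. This gives the properties of $v_n$ and $\theta_n$. Further,
\[
\<\sigma e|w\>=(\sigma e|l_n)-(e|\psi_n\grad\overline\sigma)+\<e|\grad(\overline\sigma\psi_n)\> .
\]
Here we used the product rule, which extends from $H^1(\Ga)$ to $H^{1/2}(\Ga)$ by continuity. Each of the first two terms is bounded by $Kr_n^{-1/2}v_n\|\chi e\|$. For the third term, note that
\[
\int_\Ga\frac{|\sigma(x)-\sigma(y)|^2}{|x-y|^3}\,dy\le\int_\Ga\frac{4K^2\min\{1,|x-y|^2r_n^{-2}\}}{|x-y|^3}\,dy\le\frac{CK^2}{r_n} .
\]
So the Gagliardo form of the $H^{1/2}$-norm yields
$\|\overline\sigma\psi_n\|_{H^{1/2}}\le CK(\|\psi_n\|_{H^{1/2}}+r_n^{-1/2}\|\psi_n\|_{L^2})\le CK\theta_n$.
\end{proof}

\subsection{Regularity of the adjoint relation}

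In this subsection we assume only (\ref{e:kh}). Then $z$ is tame and $U:=U_z=\{h\ne0\}$. Let $c_0:=\inf\re\kappa/\sup|\kappa|\in(0,1]$. Moving a positive constant factor from $h$ to $\kappa$, which does not change $c_0$, we can assume that
\begin{equation}\label{e:hnorm}
|h|\le1,\qquad|h(x)-h(y)|\le\tfrac14c_0\,\om(|x-y|).
\end{equation}
The sets $\Sigma_n:=\{2^{1-n}<|h|\le2^{2-n}\}$, $n\ge2$, form a partition of $U$. The distance to the empty set is understood as $+\infty$.

\begin{lem}\label{l:Cacc}
Let $w\in\XX$ be locally square integrable on $U$. Assume that $zw=e+d$ a.e.\ on $U$, where $e\in\tY$ and $d\in\LL$. Then, with $v_n$ from Lemma \ref{l:split},
\begin{equation}\label{e:Cacc}
\int_{\Sigma_n}|zw|^2\le C\Bigl(2^{-n}a_nv_n^2+2^{-n}\|w\|_\XX\|e\|_\YY+\int_{\{2^{-n}\le|h|\le5\cdot2^{-n}\}}|d|^2\Bigr),
\end{equation}
where $C$ does not depend on $n$, $w$, $e$, $d$. Consequently,
\begin{equation}\label{e:apriori}
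\int_U|zw|^2\le C\bigl(\|w\|_\XX^2+\|e\|_\YY^2+\|d\|^2\bigr).
\end{equation}
\end{lem}

\begin{proof}
Put $\chi_n:=[1-r_n^{-1}\dist(\cdot,\Sigma_n)]_+$. By (\ref{e:hnorm}), $2^{-n}\le|h|\le5\cdot2^{-n}$ on $\supp\chi_n$.

Let $h_n$ be obtained by applying the regularization $g\mapsto\min_{y\in\Ga}(g(y)+\frac14c_0a_n|\cdot-y|)$ to the real and imaginary parts of $h$. Its Lipschitz constant is at most $a_n$. Since $\om(r)\le2^{-n}+a_nr$ for all $r$, we have $|h-h_n|\le\frac12c_02^{-n}$. Hence, on $\supp\chi_n$,
\[
\re(\overline{h_n}z)\ge|h|^2\re\kappa-\tfrac12c_02^{-n}|h|\sup|\kappa|\ge\tfrac12|h|^2\inf\re\kappa .
\]
So $\sigma:=2^n\chi_n^2\overline{h_n}$ satisfies $\re(\sigma z)\ge c2^{-n}\chi_n^2$ and $|\sigma|\le6\chi_n^2$. It satisfies the assumptions of Lemma \ref{l:split} with $\chi=\chi_n$ and an absolute constant $K$. By (\ref{e:loc}),
\[
\int\sigma z|w|^2=\<\sigma e|w\>+\int\sigma\,d\cdot\overline w .
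\]
Put $M:=2^{-n}\|\chi_nw\|<\infty$. Taking real parts, multiplying by $2^{-n}$, and using (\ref{e:split}), we get
\[
M^2\le C\bigl((2^{-n}a_n)^{1/2}v_n\|\chi_ne\|+2^{-n}\|w\|_\XX\|e\|_\YY+M\|\chi_nd\|\bigr).
\]
Here $\|\chi_ne\|\le CM+\|\chi_nd\|$. Young's inequality and $\int_{\Sigma_n}|zw|^2\le CM^2$ give (\ref{e:Cacc}). Summing over $n$, we obtain (\ref{e:apriori}), because $2^{-n}a_n$ is bounded by (\ref{e:an}).
\end{proof}

\begin{prop}\label{p:adj}
If $z$ satisfies (\ref{e:kh}), then $\Phi_{\overline z}^\#\subseteq\Psi_z$.
\end{prop}

\begin{proof}
Let $\{w,e\}\in\Phi_{\overline z}^\#$. We claim that $\{w,e,0\}$ lies in the closure of the subspace
\[
\bigl\{\{u,\widehat e,zu-\widehat e\}:\ u\in\tX,\ \widehat e\in\tY\bigr\}\subset\XX\oplus\YY\oplus\LL .
\]
Suppose that a functional $\{u,\widehat e,d\}\mapsto\<u|y\>+\<\widehat e|x\>+(d|l)$, where $y\in\YY$, $x\in\XX$, $l\in\LL$, vanishes on this subspace. Taking $u=0$, we find $x=l\in\tX$. Taking $\widehat e=0$, we find $y=-\overline zl\in\tY$. Thus $\{l,\overline zl\}\in\Phi_{\overline z}$, and the value of the functional at $\{w,e,0\}$ is $-\<w|\overline zl\>+\<e|l\>=0$. This proves the claim.

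So there exist $u_k\in\tX$ and $e_k\in\tY$ such that $u_k\to w$ in $\XX$, $e_k\to e$ in $\YY$, and $zu_k-e_k\to0$ in $\LL$. By (\ref{e:apriori}) applied to differences, $zu_k$ is a Cauchy sequence in $\LL$. Hence $e\in\tY$ and $zu_k\to e$ in $\LL$. In particular, $e=0$ a.e.\ outside $U$. If $\chi$ is Lipschitz and $\supp\chi\subset U$, then $\chi u_k$ tends to $\chi e/z$ in $\LL$ and to $\chi w$ in $\XX$. Therefore $\{w,e\}\in\Psi_z$.
\end{proof}

\subsection{Poynting's identity and the proof of Theorem \ref{t:suff}}

\begin{prop}\label{p:Poy}
Under the assumptions of Theorem \ref{t:suff},
\[
\re\<e|w\>=\int_U(\re z)|w|^2\quad\text{for all }\{w,e\}\in\Psi_z .
\]
\end{prop}

\begin{proof}
We keep the normalization (\ref{e:hnorm}). In this proof the constants may depend on $w$ and $e$.

\emph{Step 1. The flux.} For $n\ge1$, let $\tau_n:=[1-r_n^{-1}\dist(\cdot,\{|h|\le2^{-n}\})]_+$. Then $\tau_n=1$ on $\{|h|\le2^{-n}\}$ and $\tau_n=0$ on $\{|h|>2^{1-n}\}$. By (\ref{e:loc}),
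\begin{equation}\label{e:bal}
\<e|w\>=\int_U(1-\tau_n)z|w|^2+J_n,\qquad J_n:=\<\tau_ne|w\> .
\end{equation}
Since $0\le1-\tau_n\le1$, $\tau_n\to0$ on $U$, and $\re z\ge0$, the real part of the integral tends to $\int_U(\re z)|w|^2$ by Fatou's lemma. So it is enough to prove that $\liminf|J_n|=0$. Put
\[
G_n:=2^n\int_{\{|h|\le2^{1-n}\}}|e|^2 .
\]
Lemma \ref{l:split} with $\sigma=\tau_n$ and $\chi=\one_{\{|h|\le2^{1-n}\}}$ gives
\begin{equation}\label{e:Jn}
|J_n|\le C\bigl((a_nv_n^2G_n)^{1/2}+\theta_n\bigr).
\end{equation}

\emph{Step 2. A bound for $G_n$.} Since $e=0$ outside $U$, estimate (\ref{e:Cacc}) with $d=0$ yields
\[
G_n=2^n\sum_{m>n}\int_{\Sigma_m}|zw|^2\le C\Bigl(1+\sum_{m>n}2^{n-m}a_mv_m^2\Bigr).
\]
Fix an integer $N\ge1/\delta$. By (\ref{e:an}), the terms with $m>Nn$ contribute at most $C2^{n-\delta Nn}\le C$, and $a_m\le a_{Nn}$ in the other terms. Put
\[
V_n:=\sum_{m\ge n}2^{n-m}v_m^2,\qquad y_n:=1+a_{Nn}V_n .
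\]
Then
\begin{equation}\label{e:yn}
\sum_nV_n<\infty,\qquad a_nv_n^2\le a_{Nn}V_n\le y_n,\qquad G_n\le Cy_n .
\end{equation}
As $a_n$ is monotone, (\ref{e:Ip}) shows that $I_p(\om)=\infty$ implies $\sum a_{Nn}^{-1/p}=\infty$.

\emph{Step 3. Case (a).} From $\sum a_{Nn}^{-1}=\infty$ and $\sum V_n<\infty$ we see that $a_{Nn}V_n\to0$ along a subsequence. Along this subsequence, $J_n\to0$ by (\ref{e:Jn}) and (\ref{e:yn}).

\emph{Step 4. Case (b).} There is $\zeta\in\CC$ such that $\re(\zeta z)\ge|z|$ on $\Ga$. So (\ref{e:bal}) implies
\[
\int_{\{|h|>2^{1-n}\}}\frac{|e|^2}{|h|}\le C\int_U(1-\tau_n)|z||w|^2\le C(1+|J_n|).
\]
Let $D_n:=G_1+\dots+G_n$. Summing geometric progressions under the integral sign, and then using (\ref{e:Jn}) and (\ref{e:yn}), we get
\[
D_n\le4\int_{\{|h|>2^{1-n}\}}\frac{|e|^2}{|h|}+2G_n\le C\bigl(1+(y_nG_n)^{1/2}\bigr).
\]
Suppose that $D_n\to\infty$. Then, for large $n$,
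\[
\frac1{y_n}\le\frac{CG_n}{D_n^2}\le C\Bigl(\frac1{D_{n-1}}-\frac1{D_n}\Bigr),
\]
and so $\sum1/y_n<\infty$. In particular, $y_n\le2a_{Nn}V_n$ for large $n$, that is, $a_{Nn}^{-1/2}\le(2V_n/y_n)^{1/2}$. The right side is summable by the Cauchy--Schwarz inequality, which contradicts $I_2(\om)=\infty$.

Thus $\sum G_n<\infty$, and hence $\sum v_nG_n^{1/2}<\infty$. Since $\sum a_n^{-1/2}=\infty$, it follows that $\liminf a_n^{1/2}v_nG_n^{1/2}=0$. Now (\ref{e:Jn}) completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:suff}]
The assumptions hold for $z$ and $\overline z$ simultaneously. By Proposition \ref{p:Poy}, the relations $\Psi_z$ and $\Psi_{\overline z}$ are accretive. By Proposition \ref{p:adj}, $\Phi_z^\#\subseteq\Psi_{\overline z}$, and so $\overline{\Phi_z}$ is maximal accretive by (\ref{e:crit}). On the other hand, $\overline{\Phi_z}\subseteq\Phi_{\overline z}^\#\subseteq\Psi_z$. Maximality gives $\overline{\Phi_z}=\Psi_z$. Identity (\ref{e:Poy}) follows from (\ref{e:Green}) and Proposition \ref{p:Poy}.
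\end{proof}

\section{Nonuniqueness beyond the thresholds}\label{s:non}

\subsection{Currents depending on one coordinate}

Assume that $I_p(\om)<\infty$ for $p=1$ or $p=2$. Put
\[
L_j:=3^j\om(3^{-j}),\qquad\nu_j:=\lfloor p^{-1}\log_3L_j\rfloor,\qquad j\ge0 .
\]
Then $L_0=1$, $L_j\le L_{j+1}\le3L_j$, and $\sum L_j^{-1/p}<\infty$. Therefore
\begin{equation}\label{e:nu}
\nu_0=0,\qquad\nu_j-\nu_{j-1}\in\{0,1\},\qquad3^{\nu_j-j}\le\om(3^{-j}),\qquad\sum_j3^{-\nu_j}<\infty .
\end{equation}
An interval $[k3^{-j},(k+1)3^{-j}]\subseteq[0,1]$ with integer $k$ is called a \emph{$j$-interval}. Elements of $L^2(0,1)$ are extended to $\RR$ by zero. The next lemma is Frostman's estimate of the logarithmic energy.

\begin{lem}\label{l:Frost}
Let $m\in L^2(0,1)$ be a probability density such that $\int_Im\le3^{-\nu_j}$ for all $j$ and all $j$-intervals $I$. Then $\|m\|_{H^{-1/2}(\RR)}\le C$, where $C$ does not depend on $m$.
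\end{lem}

\begin{proof}
We have $\|m\|_{H^{-1/2}}^2=\iint k(s-s')m(s)m(s')\,ds\,ds'$ with the Bessel kernel $k$. For $|s|\le1$, it satisfies $0\le k(s)\le C\log(2/|s|)\le C\sum_{j\ge0}\one_{\{|s|\le3^{-j}\}}$. So the double integral is at most $C\sum3^{-\nu_j}$.
\end{proof}

Choose Cartesian coordinates such that an open part $\Ga_0$ of $\Ga$ is the graph of a Lipschitz function over a square $\{(x_1,x_2)\in(-\ell,2\ell)^2\}$. Put $\rho(x):=x_1/\ell$ on $\Ga$. Fix Lipschitz functions $\chi,\chi_1:\Ga\to[0,1]$ supported in $\Ga_0$ such that $\chi=1$ on the part of $\Ga_0$ over $[0,\ell]^2$ and $\chi_1=1$ on $\supp\chi$. For $m\in L^2(0,1)$, define
\[
Tm:=\chi\,m(\rho)\grad\rho .
\]
Since $\Ga_0$ is a Lipschitz graph, $|\grad\rho|\ge c$ a.e.\ on $\Ga_0$, and $\|Tm\|$ is comparable to $\|m\|_{L^2}$.

\begin{lem}\label{l:T}
For $m\in L^2(0,1)$, one has $Tm\in\tX$ and $\|Tm\|_\XX\le C\|m\|_{H^{-1/2}(\RR)}$.
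\end{lem}

\begin{proof}
The function $\Theta:=m*\one_{(0,2)}\in H^1(\RR)$ satisfies $\Theta'=m$ on $(-1,2)$, and the Fourier transform shows that $\|\Theta\|_{H^{1/2}}\le C\|m\|_{H^{-1/2}}$. The map $\Theta\mapsto\chi_1\Theta(\rho)$ is bounded from $H^s(\RR)$ to $H^s(\Ga)$ for $s=0,1$, and so for $s=1/2$. It remains to note that $Tm=\chi\grad(\chi_1\Theta(\rho))$.
\end{proof}

\subsection{Resistive walls: F- and K-extensions}

For $z_0\ge0$, the relation $B^{-1}\Phi_{z_0}$ is nonnegative in $\XX$. Let $\Phi_{\mathrm F}$ and $\Phi_{\mathrm K}$ be the relations from $\XX$ to $\YY$ that correspond to its Friedrichs and Krein--von Neumann extensions. The F- and K-extensions of \cite[Section 9]{EK} are $\M[\Phi_{\mathrm F}]$ and $\M[\Phi_{\mathrm K}]$. We use two standard facts \cite[Chapter 5]{BHS}:
\begin{itemize}
\item[(K)] If $\{w,0\}\in\Phi_{z_0}^\#$, then $\{w,0\}\in\Phi_{\mathrm K}$.
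\item[(F)] If $\{w,0\}\in\Phi_{\mathrm F}$, then there exist $\widehat u_k\in\dom\Phi_{z_0}$ such that $\widehat u_k\to w$ in $\XX$ and $\int z_0|\widehat u_k|^2\to0$.
\end{itemize}

\begin{proof}[Proof of Theorem \ref{t:nec}\,(i)]
Let $p=2$.

\emph{Step 1. The coefficient.} Put $S_0:=[0,1]$. If $\nu_j>\nu_{j-1}$, let $S_j:=S_{j-1}$. Otherwise, let $S_j$ be the union of the middle thirds of the $(j-1)$-intervals that compose $S_{j-1}$. Then $S_j$ consists of $3^{\nu_j}$ $j$-intervals, and $S:=\bigcap S_j$ is a nonempty compact null set by (\ref{e:nu}). Define
\[
z_0:=\om(\dist(\rho,S))+1-\chi_1 .
\]
Subadditivity of $\om$ implies $z_0\in C^\om$. The set $\{s:3^{-j-1}<\dist(s,S)\le3^{-j}\}$ has measure at most $3^{1+\nu_j-j}$, and $\om(\dist(s,S))\ge3^{-j-1}L_j$ on it. Hence
\[
\int_{-1}^2\frac{ds}{\om(\dist(s,S))}\le3+9\sum_j\frac{3^{\nu_j}}{L_j}\le3+9\sum_jL_j^{-1/2}<\infty .
\]
Since $z_0\ge1$ outside $\Ga_0$, we get $1/z_0\in L^1(\Ga)$.

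\emph{Step 2. A current on the zero set.} The densities $m_k:=|S_k|^{-1}\one_{S_k}$ satisfy the assumption of Lemma \ref{l:Frost}. Indeed, a $j$-interval has mass at most $3^{-\nu_j}$ if $j\le k$, and at most $3^{-\nu_k-(j-k)}\le3^{-\nu_j}$ if $j>k$. By Lemma \ref{l:T}, a subsequence of $u_k:=Tm_k$ converges weakly in $\XX$ to some $w$. Since $\dist(\cdot,S)\le3^{-k}$ on $S_k$ and $\|m_k\|_{L^2}^2\le3^k$, condition (\ref{e:half}) gives
\[
\|z_0u_k\|^2\le C3^k\om(3^{-k})^2\to0 .
\]
So $\<w|z_0u\>=\lim(z_0u_k|u)=0$ for every $u\in\dom\Phi_{z_0}$. That is, $\{w,0\}\in\Phi_{z_0}^\#$, and $\{w,0\}\in\Phi_{\mathrm K}$ by (K).

\emph{Step 3. The extensions differ.} Let $y\in\tY$ be the trace $\gamma_\top$ of the constant field $(0,1,0)$. Then $|y|\le1$ and $\grad\rho\cdot y=n_3/\ell$, where $n_3$ is the third component of $\n$. This component has constant sign on $\Ga_0$, and therefore
\[
|(u_k|y)|=\ell^{-1}\iint\chi\,m_k(x_1/\ell)\,dx_1dx_2\ge\ell .
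\]
Thus $|\<w|y\>|\ge\ell$. If $\{w,0\}$ belonged to $\Phi_{\mathrm F}$, then (F) would give
\[
|\<w|y\>|^2=\lim|(\widehat u_k|y)|^2\le\lim\int z_0|\widehat u_k|^2\int\frac1{z_0}=0 .
\]
Hence $\Phi_{\mathrm F}\ne\Phi_{\mathrm K}$.

Both relations lie between $\Phi_{z_0}$ and $\Phi_{z_0}^\#$, and $\Phi_{z_0}^\#\subseteq\Psi_{z_0}$ by Proposition \ref{p:adj}. Multiplying their second components by $\zeta$, we obtain two different accretive relations between $\Phi_{\zeta z_0}$ and $\Psi_{\zeta z_0}$. They are maximal, because $-1/\zeta\notin[0,\infty)$ belongs to the resolvent set of every nonnegative selfadjoint relation.
\end{proof}

\subsection{Lossless walls}

Now let $p=1$.

\begin{lem}\label{l:mix}
There exists $b:[0,1]\to[0,1]$ such that $|b(x)-b(x')|\le6\om(|x-x'|)$ and
\[
\int_\RR\|\ee^{-\ii sb}\one_{(0,1)}\|_{H^{-1/2}(\RR)}^2\,ds<\infty .
\]
\end{lem}

\begin{proof}
We construct continuous functions $b_j$ that map each $j$-interval affinely onto an interval of length $3^{\nu_j-j}$. Let $b_0(x):=x$. If $\nu_j=\nu_{j-1}$, put $b_j:=b_{j-1}$. Otherwise, replace $b_{j-1}$ on each $(j-1)$-interval $I$ by the zigzag that has the same values at the endpoints of $I$ and maps each third of $I$ affinely onto $b_{j-1}(I)$.

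Let $I$ be a $j$-interval. The steps after the $j$-th change neither the image of $I$ nor the image of the Lebesgue measure on $I$. By (\ref{e:nu}), the functions $b_j$ converge uniformly to a function $b$ whose oscillation on $j$-intervals is at most $\om(3^{-j})$. This gives the required modulus of continuity. Moreover,
\begin{equation}\label{e:push}
|I\cap b^{-1}(A)|=3^{-\nu_j}|A\cap b_j(I)|\quad\text{for all Borel sets }A .
\end{equation}
In particular, $b$ preserves the Lebesgue measure on $[0,1]$. So $Wg:=g\circ b$ defines a bounded operator $W:L^2(0,1)\to H^{-1/2}(\RR)$.

For every interval $A\subseteq[0,1]$, the function $|A|^{-1}W\one_A$ satisfies the assumption of Lemma \ref{l:Frost} by (\ref{e:push}). Hence $\|W\one_A\|_{H^{-1/2}}^2\le C|A|^2$. Divide $[0,1]$ into $k$ equal intervals $A_i$, and let $P_k$ be the orthogonal projection onto the span of their indicators. The Hilbert--Schmidt norms satisfy
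\[
\|WP_k\|_{\mathrm{HS}}^2=\sum_i|A_i|^{-1}\|W\one_{A_i}\|_{H^{-1/2}}^2\le C .
\]
Since $P_k$ converges strongly to the identity, $W$ is a Hilbert--Schmidt operator. For every $s$, the functions $x\mapsto\ee^{-\ii(s+2\pi k)x}$, $k\in\mathbb Z$, form an orthonormal basis of $L^2(0,1)$. So the integral in the lemma equals $2\pi\|W\|_{\mathrm{HS}}^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:nec}\,(ii)]
Extend $b$ continuously to $\RR$ by constants, and put $\beta:=b(\rho)$. Then $\beta\in C^\om$ and $0\le\beta\le1$. Let
\[
q(s):=\ee^{-\ii s\beta}\,T\one_{(0,1)}/\|T\one_{(0,1)}\| .
\]
We have $\|q(s)\|=1$ and $q'=-\ii\beta q$ in $\LL$. By Lemmas \ref{l:T} and \ref{l:mix}, $q(s)\in\tX$ and $\int_\RR\|q(s)\|_\XX^2\,ds<\infty$.

\emph{Step 1. An orbit that does not decay.} Let $B_0$ be the nonnegative selfadjoint operator in $\LL$ associated with the closed form $(\cdot|\cdot)_\XX$ on $\tX$. It is a restriction of $B$, and it is diagonal w.r.t.\ (\ref{e:exp}). The operator $A:=B_0+\ii\beta$ is m-accretive in $\LL$.

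Choose $s_0$ such that $\int_{s_0}^\infty\|q\|_\XX^2\le1/16$. Choose $g$ with a finite expansion (\ref{e:exp}) such that $\|g\|=1$ and $|(g|q(s_0))|\ge3/4$. Then $g\in\dom A\cap\tY$. The orbit $u(s):=\ee^{-sA}g$ satisfies
\[
\frac d{ds}\|u(s)\|^2=-2\|u(s)\|_\XX^2,\qquad\frac d{ds}\bigl(u(s)\big|q(s+s_0)\bigr)=-\bigl(u(s)\big|q(s+s_0)\bigr)_\XX .
\]
The first identity gives $\int_0^\infty\|u\|_\XX^2\le1$. The second one and the Cauchy--Schwarz inequality then give
\begin{equation}\label{e:nodecay}
\|u(s)\|\ge|(u(s)|q(s+s_0))|\ge1/2,\qquad s\ge0 .
\end{equation}

\emph{Step 2. The limit of vanishing resistance.} For $\eta>0$ and $t\in\RR$, put
\[
u_{\eta,t}:=(A+\eta-\ii t)^{-1}g=\int_0^\infty\ee^{(\ii t-\eta)s}u(s)\,ds .
\]
With $z:=\ii(\beta-t)$, this vector satisfies
\begin{equation}\label{e:res}
(z+\eta)u_{\eta,t}+Bu_{\eta,t}=g,\qquad\eta\|u_{\eta,t}\|^2+\|u_{\eta,t}\|_\XX^2=\re\<g|u_{\eta,t}\> .
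\end{equation}
So $\|u_{\eta,t}\|_\XX\le\|g\|_\YY$ and $\eta\|u_{\eta,t}\|^2\le\|g\|_\YY^2$. Pairing the first equation with $u_{\eta,t}$ and taking imaginary parts, we also get $\|u_{\eta,t}\|\le(|t|-1)^{-1}$ for $|t|\ge2$. Hence the functions $t\mapsto\eta\|u_{\eta,t}\|^2$, $\eta\le1$, have a common integrable majorant. By Plancherel's theorem and (\ref{e:nodecay}),
\[
\int_\RR\eta\|u_{\eta,t}\|^2dt=2\pi\eta\int_0^\infty\ee^{-2\eta s}\|u(s)\|^2ds\ge\frac\pi4 .
\]
By dominated convergence, the set of $t$ with $\limsup_{k\to\infty}k^{-1}\|u_{1/k,t}\|^2>0$ has positive measure.

\emph{Step 3. The adjoint operator is not symmetric.} Fix $t$ in this set. There is a sequence $\eta_k\to0$ such that $u_k:=u_{\eta_k,t}$ converges weakly in $\XX$ to some $w$, and
\begin{equation}\label{e:anom}
\eta_k\|u_k\|^2\to\varkappa>0 .
\end{equation}
Put $e:=g-Bw$. For $u\in\dom\Phi_{\overline z}$, equation (\ref{e:res}) gives
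\[
\<g-Bu_k|u\>=\eta_k(u_k|u)+\<u_k|\overline zu\> .
\]
Since $\eta_k\|u_k\|\to0$, we obtain $\{w,e\}\in\Phi_{\overline z}^\#$. The second formula in (\ref{e:res}) and the weak lower semicontinuity of the norm imply
\[
\re\<e|w\>=\re\<g|w\>-\|w\|_\XX^2\ge\varkappa>0 .
\]
As $\overline z=-z$, formula (\ref{e:Green}) shows that $\Lc_z$ is symmetric, that $\Lc_z^*=\M[\Phi_{\overline z}^\#]$, and that $\Lc_z^*$ is not symmetric. Thus $\Lc_z$ is not essentially selfadjoint. Its deficiency indices are equal, because it commutes with the conjugation $\{\E,\Hm\}\mapsto\{\overline\E,-\overline\Hm\}$. Finally, $\Lc_z^*$ is a restriction of $\Nc_z$ by Proposition \ref{p:adj}.
\end{proof}

\section{Applications to randomized boundary conditions}\label{s:rand}

\subsection{Variational solutions for nonnegative coefficients}

For a bounded measurable $z\ge0$ and $g\in\YY$, put
\begin{equation}\label{e:Q}
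Q_g(z):=\sup_{u\in\tX}\Bigl(2\re\<g|u\>-\int z|u|^2-\|u\|_\XX^2\Bigr)\in[0,\|g\|_\YY^2].
\end{equation}

\begin{lem}\label{l:var}
To every tame $z\ge0$ and every $g\in\YY$ one can assign $\{w_z,e_z\}\in\Psi_z$ such that
\[
e_z+Bw_z=g,\qquad\<e_z|w_z\>\ge0,\qquad\int_{U_z}z|w_z|^2\le\|g\|_\YY^2,
\]
and such that, for tame $z'\ge z$,
\begin{equation}\label{e:mono}
\int_{U_{z'}}(z'-z)|w_{z'}|^2+\int_{U_z}z|w_z-w_{z'}|^2+\|w_z-w_{z'}\|_\XX^2\le Q_g(z)-Q_g(z').
\end{equation}
Consequently, $\Psi_z$ is maximal accretive whenever it is accretive, and it is accretive whenever $\{w,-Bw\}\in\Psi_z$ implies $w=0$.
\end{lem}

\begin{proof}
Let $y$ be bounded and uniformly positive. The form $\int y|u|^2+\|u\|_\XX^2$ is coercive on $\tX$. So the supremum $Q_g(y)$ is attained at the unique $u_y\in\tX$ with $yu_y+Bu_y=g$, and
\[
Q_g(y)=\<g|u_y\>=\int y|u_y|^2+\|u_y\|_\XX^2 .
\]
For two such coefficients, expanding the squares gives
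\begin{equation}\label{e:two}
\int(y'-y)|u_{y'}|^2+\int y|u_y-u_{y'}|^2+\|u_y-u_{y'}\|_\XX^2=Q_g(y)-Q_g(y').
\end{equation}
As $\eta\downarrow0$, we have $Q_g(z+\eta)\uparrow Q_g(z)$. By (\ref{e:two}), $u_{z+\eta}$ converges in $\XX$ to some $w_z$, and $z^{1/2}u_{z+\eta}$ converges in $\LL$. Since $\eta\|u_{z+\eta}\|^2$ is bounded, the fields $(z+\eta)u_{z+\eta}=g-Bu_{z+\eta}$ converge to $e_z:=g-Bw_z$ both in $\LL$ and in $\YY$. Moreover, $u_{z+\eta}\to e_z/z$ in $L^2_{\mathrm{loc}}(U_z)$. This proves that $\{w_z,e_z\}\in\Psi_z$ and gives the first three properties. Inequality (\ref{e:mono}) follows from (\ref{e:two}) with $y=z+\eta$, $y'=z'+\eta$ and from Fatou's lemma.

In particular, $\ran(\Psi_z+B)=\YY$, which gives the statement on maximality. If $\Psi_z+B$ has trivial kernel, then every $\{w,e\}\in\Psi_z$ equals the pair $\{w_z,e_z\}$ assigned to $g=e+Bw$, and so $\<e|w\>\ge0$.
\end{proof}

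\subsection{Almost every level is well posed}

Let $\mathfrak z(s)$ be one of the two functions $[s]_+$ and $\one_{\{s>0\}}$.

\begin{prop}\label{p:level}
Let $f_0$ and $v$ be real continuous functions on $\Ga$, and let $v\ge1/2$. Put $z_t:=\mathfrak z(f_0+tv)$. Then $\Psi_{z_t}$ is maximal accretive for almost all $t\in\RR$. More precisely, this is so whenever
\begin{equation}\label{e:good}
\sup_{k\in\NN}k\bigl(Q_g(z_{t-1/k})-Q_g(z_{t+1/k})\bigr)<\infty
\end{equation}
for all $g$ in a fixed countable dense subset of $\YY$.
\end{prop}

\begin{proof}
The function $t\mapsto Q_g(z_t)$ is nonincreasing, and so (\ref{e:good}) holds for almost all $t$. Fix such $t$ and one of the vectors $g$. We write $U_t$, $w_t$, $e_t$ for $U_{z_t}$, $w_{z_t}$, $e_{z_t}$, and let $s=1/k\to0$. By (\ref{e:mono}) and (\ref{e:good}), $w_{t\pm s}\to w_t$ in $\XX$ and in $L^2$ on every compact subset of $U_t$. Hence also $e_{t-s}\to e_t$ in $\YY$.

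\emph{Step 1.} We claim that $w_t\in L^2(U_t)$ and that
\begin{equation}\label{e:weak}
w_{t+s}\to w_t\quad\text{and}\quad e_{t-s}/z_t\to w_t\qquad\text{weakly in }L^2(U_t).
\end{equation}
In view of the local convergence, it is enough to show that both families are bounded in $L^2(U_t)$. For the indicator function $\mathfrak z$, this follows from the bound $\int_{U_z}z|w_z|^2\le\|g\|_\YY^2$.

Let $\mathfrak z=[\,\cdot\,]_+$. On $U_t$ we have $z_{t+s}-z_t\ge s/2$. So the first term in (\ref{e:mono}), together with (\ref{e:good}), bounds $w_{t+s}$ in $L^2(U_t)$. In particular, $w_t\in L^2(U_t)$. On $U_{t-s}$ we have $z_t\ge\max\{z_{t-s},s/2\}$, and therefore
\[
\int_{U_t}\Bigl|\frac{e_{t-s}}{z_t}\Bigr|^2\le\frac4s\int_{U_{t-s}}z_{t-s}|w_{t-s}-w_t|^2+2\int_{U_t}|w_t|^2 .
\]
The right side is bounded by the second term in (\ref{e:mono}) and (\ref{e:good}).

\emph{Step 2.} Let $\{w,e\}\in\Psi_{z_t}$. Since $\overline{U_{t-s}}\subset U_t$ and $\overline{U_t}\subset U_{t+s}$, formula (\ref{e:loc}) gives
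\[
\<e|w_{t+s}\>=\int_{U_t}e\cdot\overline{w_{t+s}},\qquad\<w|e_{t-s}\>=\int_{U_t}e\cdot\overline{e_{t-s}}/z_t .
\]
As $e\in\LL$, both integrals have the same limit by (\ref{e:weak}). Thus $\<e|w_t\>=\<w|e_t\>$. If $e=-Bw$, this implies
\[
\<w|g\>=\<w|e_t+Bw_t\>=\<e+Bw|w_t\>=0 .
\]
Since the vectors $g$ are dense, $w=0$. Lemma \ref{l:var} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:rand}]
Let $z=\mathfrak z(f)$ and fix $x_0\in\Ga$. Put
\[
\xi:=f(x_0),\qquad v_0(x):=\Cov(f(x),\xi)/\Var\xi,\qquad f_0:=f-\xi v_0,\qquad v:=\max\{v_0,1/2\}.
\]
The deterministic function $v_0$ is continuous, and $v_0(x_0)=1$. The variable $\xi$ has a density and is independent of $f_0$. The coefficient $\widetilde z:=\mathfrak z(f_0+\xi v)$ coincides with $z$ on the deterministic neighborhood $\{v_0>1/2\}$ of $x_0$.

The supremum in (\ref{e:Q}) can be taken over a countable dense subset of $\tX$. So (\ref{e:good}) defines a Borel set of pairs $(f_0,t)$ in $C(\Ga)\times\RR$. By Proposition \ref{p:level} and Fubini's theorem, $\Psi_{\widetilde z}$ is almost surely accretive.

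Cover $\Ga$ by finitely many such neighborhoods $O_i$, with the corresponding coefficients $\widetilde z_i$. Take real Lipschitz functions $\chi_i$ such that $\supp\chi_i\subset O_i$ and $\sum\chi_i^2=1$. If $\{w,e\}\in\Psi_z$, then $\{\chi_iw,\chi_ie\}\in\Psi_{\widetilde z_i}$. Hence, almost surely,
\begin{equation}\label{e:part}
\re\<e|w\>=\sum_i\re\<\chi_ie|\chi_iw\>\ge0
\end{equation}
for all $\{w,e\}\in\Psi_z$. By Lemma \ref{l:var}, $\Psi_z$ is maximal accretive, and so $\Nc_z$ is m-dissipative.

If $f$ is H\"older continuous of order $\alpha\in(1/2,1]$, then $z=[f]_+$ satisfies (\ref{e:kh}) with $\om(r)=r^\alpha$. By (\ref{e:incl}) and Proposition \ref{p:adj}, $\overline{\Phi_z}\subseteq\Phi_z^\#\subseteq\Psi_z$. Now (\ref{e:crit}) shows that $\overline{\Phi_z}$ is maximal accretive, and so it equals $\Psi_z$.
\end{proof}

\section{Discussion: singular coefficients, anomalous absorption, and open questions}

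Essential m-dissipativity extends to unbounded coefficients by electromagnetic duality. Let $z$ be measurable and $\re z\ge0$. Assume that every point of $\Ga$ has a neighborhood in which $z=z'$ a.e.\ or $z=1/z'$ a.e., where $z'$ satisfies the assumptions of Theorem \ref{t:suff}. Then $\Lc_z$ is essentially m-dissipative.

Indeed, the rotation $R=\n\times$ interchanges $\XX$ and $\YY$ and preserves the pairing \cite[Section 5]{EK}. Let $\chi$ be a real Lipschitz function supported in one of the neighborhoods, and let $\{u,z'u\}\in\Phi_{z'}$. In the first case $\{\chi u,\chi z'u\}\in\Phi_z$, and in the second case $\{\chi Rz'u,\chi Ru\}\in\Phi_z$. So, for $\{w,e\}\in\Phi_z^\#$, the pair $\{\chi w,\chi e\}$ or, respectively, $\{\chi Re,\chi Rw\}$ belongs to the accretive relation $\Phi_{z'}^\#$. A partition of unity as in (\ref{e:part}) shows that $\Phi_z^\#$ is accretive, and (\ref{e:crit}) applies.

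The two kinds of nonuniqueness have different physical meanings. In Theorem \ref{t:nec}\,(i), the K-extension admits a certain lossless current on a set of zero area, and the F-extension excludes it. A model of such a wall needs information that is not contained in $z$. In Theorem \ref{t:nec}\,(ii), formulas (\ref{e:res}) and (\ref{e:anom}) provide fields that are bounded in the graph norm of $\M^*$, satisfy the Leontovich condition with the coefficients $z+\eta_k$, and lose energy to the wall at a rate that stays away from zero as the resistance $\eta_k$ tends to zero.

Several questions remain open. We have not treated matrix-valued coefficients or moduli of continuity that violate (\ref{e:half}). We do not know whether $\overline{\Lc_{[f]_+}}=\Nc_{[f]_+}$ almost surely for Gaussian fields of H\"older order at most $1/2$, although $\Nc_{[f]_+}$ is then m-dissipative by Theorem \ref{t:rand}. The conjecture in \cite[Section 9]{EK} concerns the operator $\Lc_{[f]_+}$ itself for fields $f$ that are merely square integrable, and it is not addressed here. Finally, Theorem \ref{t:nec}\,(ii) shows that a random shift of the level does not restore uniqueness for lossless walls. It would be interesting to know whether an isotropic Gaussian reactance of H\"older order below $1$ produces nonuniqueness with positive probability.

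\end{document}
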